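\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\Reg}{Reg}

\title[Better replies in monotone Lipschitz games]{Short Better-Reply Paths to Optimal Approximate Pure Equilibria in Monotone Lipschitz Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study better replies in games with $n$ players and at most $m$ actions per player, where one move changes the incentives of each opponent by at most $\lambda$. Such games have approximate pure equilibria, but the existence proof gives the players no way to reach one. We solve this problem for monotone games, which include zero-sum polymatrix games and aggregative games of any dimension with a monotone price map. From every profile, at most $70\,n\log n$ better replies lead to a pure $O(\lambda\sqrt{n\log m})$-equilibrium, and the path can be computed deterministically with polynomially many payoff queries. The accuracy is optimal in both $n$ and $m$, because below it pure approximate equilibria need not exist. An uncoupled, memoryless rule achieves the same conclusion up to logarithmic factors. Without monotonicity, every better-reply path from some profile may stay at constant regret, even when $\lambda=O(1/n)$.
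\end{abstract}

\maketitle

\section{Introduction}

A better reply is a change of action by one player that raises that player's payoff. Better replies are the simplest model of adaptation in a game, and in a potential game every sequence of them ends at a pure Nash equilibrium \cite{MS96}. Large games with small individual influence form another class in which pure equilibria exist, at least approximately \cite{Kal04,AS13}. There the equilibrium is produced by a fixed-point theorem followed by random sampling. Goldberg and Katzman \cite{GK21} point out that, in contrast with potential games, there is no obvious natural procedure for finding it, and they ask how hard the search is. Their lower bounds \cite{GK21,GK23} show that some further structure is needed.

We consider monotone games, in which a simultaneous shift by several players does not, to first order and on average, reinforce itself. This is the standard stability condition for population games \cite{Smi84,HS09}. It does not provide a potential function, and better replies can cycle forever. The question is whether suitably chosen better replies reach an approximate pure equilibrium, how many are needed, and which accuracy they attain.

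The main idea is to measure progress by a barrier function of the players' regrets, and to select each move with probability proportional to the corresponding partial derivative of that function. The mover's own regret then drops by a definite amount. The first-order effect on everyone else is a quadratic form that monotonicity controls. The second-order effect is smaller than the mover's progress until the regret reaches the order $\lambda\sqrt{n\log m}$. We show that this is exactly the order below which pure approximate equilibria can fail to exist.

\subsection{Lipschitz games and better replies}

Let $n,m\ge2$. Player $i\in\{1,\dots,n\}$ has a set $A_i$ of at most $m$ actions and a payoff function $u_i:\prod_jA_j\to\R$. Payoffs are not normalized, and $\log$ is the natural logarithm. For a profile $x$ and $a\in A_i$, let $x^{ia}$ be the profile in which $x_i$ is replaced by $a$. The \emph{gain} of this move and the \emph{regrets} are
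\begin{equation}
 g_{ia}(x)=u_i(x^{ia})-u_i(x),\qquad
 \Reg_i(x)=\max_{a\in A_i}g_{ia}(x),\qquad
 \Reg(x)=\max_i\Reg_i(x).
\end{equation}
The move is a \emph{better reply} if $g_{ia}(x)>0$, and a \emph{better-reply path} is a sequence of such moves. A profile $x$ is a \emph{pure $\varepsilon$-equilibrium} if $\Reg(x)\le\varepsilon$.

For $j\ne i$, the effect of the move $ia$ on the gain of the move $jb$ is
\begin{equation}\label{eq:D}
 D_x(jb,ia)=g_{jb}(x^{ia})-g_{jb}(x).
\end{equation}
We call the game \emph{$\lambda$-Lipschitz} if
\begin{equation}\label{eq:L}
 |D_x(jb,ia)|\le\lambda\qquad\text{for all $x$, all $j\ne i$, and all $a\in A_i$, $b\in A_j$}.
\end{equation}
The best constant in \eqref{eq:L} is the quantity $\eta(G)$ of \cite[Section~2]{AS13}. It is at most twice the largest change that one player can cause in another player's payoff. Azrieli and Shmaya \cite{AS13} prove that every $\lambda$-Lipschitz game has a pure $\varepsilon$-equilibrium with
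\begin{equation}\label{eq:AS}
 \varepsilon=\lambda\sqrt{8n\log(2mn)}.
\end{equation}
In the typical scaling $\lambda=O(1/n)$ with $m$ fixed, this tends to zero as the population grows.

\subsection{Monotonicity and pairwise comparison}

Suppose that each move $ia$ is made with a small probability proportional to $w_{ia}\ge0$. To first order, the gain of $jb$ changes in proportion to $\sum_{i\ne j}\sum_aw_{ia}D_x(jb,ia)$. Monotonicity says that these changes, averaged with the same weights, are nonpositive up to a diagonal term.

\begin{definition}\label{def:class}
Let $\lambda>0$. The class $\cG(n,m,\lambda)$ of \emph{monotone $\lambda$-Lipschitz games} consists of the games satisfying \eqref{eq:L} and
\begin{equation}\label{eq:M}
 \sum_{i\ne j}\ \sum_{a\in A_i}\sum_{b\in A_j}w_{ia}w_{jb}D_x(jb,ia)
 \le\lambda\sum_i\Big(\sum_{a\in A_i}w_{ia}\Big)^2
\end{equation}
for every profile $x$ and all weights $w_{ia}\ge0$.
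\end{definition}

The right-hand side compensates for the terms $i=j$ that are missing on the left. Two families of examples are verified in Lemma~\ref{lem:examples}. The first consists of the $\lambda$-Lipschitz \emph{zero-sum polymatrix games}, in which each payoff is a sum of payoffs from two-player games and $\sum_iu_i$ is constant. The second consists of aggregative games
\begin{equation}\label{eq:agg}
 u_i(x)=c_i(x_i)+\big\langle\phi_i(x_i),F(z(x))\big\rangle,\qquad
 z(x)=\frac1n\sum_j\phi_j(x_j).
\end{equation}
Here $\phi_i$ maps $A_i$ into a convex subset $K$ of the unit ball of a finite-dimensional normed space $Z$, and the private terms $c_i$ are arbitrary. The price map $F$ takes values in $Z^*$, is $C^1$ near $K$, and satisfies
\begin{equation}\label{eq:F}
 \langle z-z',F(z)-F(z')\rangle\le0,\qquad
 \|DF(z)\|\le L,\qquad \|DF(z)-DF(z')\|\le L\|z-z'\|
\end{equation}
for $z,z'\in K$. This family covers the $n$-agent versions of smooth stable population games \cite{HS09}, and routing with heterogeneous users and smooth monotone, possibly asymmetric, link costs.

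The choice of moves matters even in the simplest example. Take two teams of $k$ players with actions $\pm1$ and team averages $\zeta_1,\zeta_2$. Give payoff $x_i\zeta_2$ to the members of the first team and $-x_j\zeta_1$ to the members of the second. This is a zero-sum polymatrix game with $\lambda=4/k$. Start with both teams unanimous, and let the members of the losing team switch one after another. Every move gains $2$, and repeating the procedure gives a cycle.

A natural way to choose moves is by \emph{pairwise comparison}. Write $t^+=\max\{t,0\}$ and fix $p\ge2$. Each move $ia$ occurs at the rate $(g_{ia}^+)^{p-1}$, so a player needs to know only their own current gains. The successive profiles form a Markov chain $(X_k)_{k\ge0}$ with
\begin{equation}\label{eq:chain}
 \mathbb P(X_{k+1}=x^{ia}\mid X_k=x)=\frac{(g_{ia}(x)^+)^{p-1}}{\sum_{j,b}(g_{jb}(x)^+)^{p-1}}.
\end{equation}
The chain stays put at an exact pure equilibrium. The case $p=2$ is the finite-population form of Smith's dynamic \cite{Smi84}.

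\subsection{Main results}

Our first result bounds the length and the accuracy of a better-reply path. Neither bound depends on the size of the payoffs.

\begin{theorem}[Short better-reply paths]\label{thm:path}
Let $G\in\cG(n,m,\lambda)$ and set
\begin{equation}\label{eq:eps}
 \varepsilon=\lambda\min\big\{n,\ 1000\sqrt{n\log m}\big\}.
\end{equation}
From every profile there is a better-reply path of length at most $70\,n\log n$ that ends at a pure $\varepsilon$-equilibrium. Such a path is determined by an explicit deterministic rule that evaluates $O(n^3m^2\log n)$ payoffs at pure profiles.
\end{theorem}

The proof constructs a function $\Phi$ comparable to $\Reg^2$. At every profile whose regret exceeds $1000\lambda\sqrt{n\log m}$, some better reply lowers $\Phi$ by the factor $1-1/(70n)$. No mixed equilibrium is computed and no fixed-point theorem is used. The length is optimal up to a factor $O(\log n)$, since every player may have to move. The accuracy is optimal up to a constant.

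\begin{theorem}[Optimality of the accuracy]\label{thm:lower}
There is an absolute constant $c>0$ with the following property. For all $n\ge64$, $m\ge2$ and $\lambda>0$, there is a zero-sum polymatrix game in $\cG(n,m,\lambda)$ in which every profile $x$ satisfies
\begin{equation}
 \frac1n\sum_i\Reg_i(x)\ge c\,\lambda\min\big\{n,\sqrt{n\log m}\big\}.
\end{equation}
\end{theorem}

Thus, in the worst case over $\cG(n,m,\lambda)$, the best accuracy attained by any pure profile and the best accuracy reachable by $O(n\log n)$ better replies have the same order.

The rule behind Theorem~\ref{thm:path} coordinates the players. The next result shows that little is lost without coordination.

\begin{theorem}[Uncoupled dynamics]\label{thm:uncoupled}
Let $G\in\cG(n,m,\lambda)$, $p\ge2$ and $\kappa=m^{1/p}$. Put
$\Psi(x)=\frac1n\sum_{i,a}(g_{ia}(x)^+)^p$.
For every initial profile $X_0$ and every $k\ge0$, the chain \eqref{eq:chain} satisfies
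\begin{equation}\label{eq:uncoupled}
 \E\,\Psi(X_k)\le e^{-k/(4\kappa n)}\,\Psi(X_0)+\big(4p\kappa^2\lambda\sqrt n\big)^p.
\end{equation}
\end{theorem}

For Smith's rule with $m$ fixed, the root-mean-square regret therefore decays exponentially on the scale of $n$ moves, down to $O(\lambda\sqrt n)$. By Theorem~\ref{thm:lower}, this level cannot be improved. A larger exponent controls all players at once.

\begin{corollary}\label{cor:all}
Let $G\in\cG(n,m,\lambda)$ and $p=\max\{2,\log(nm)\}$. For every
\begin{equation}
 k\ge11\,np\,\log\max\Big\{1,\frac{\Reg(X_0)}{\lambda\sqrt n}\Big\},
\end{equation}
the profile $X_k$ is a pure $85\,p\lambda\sqrt n$-equilibrium with probability at least $1-1/(nm)$.
\end{corollary}

These bounds concern the current profile at every sufficiently late step, with no averaging over time. The rule does not use $\lambda$. For the games \eqref{eq:agg}--\eqref{eq:F} one may take $\lambda=16L/n$. Hence $70\,n\log n$ better replies reach accuracy $O(L\sqrt{(\log m)/n})$, whatever the dimension of $Z$.

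Finally, the Lipschitz condition alone is not enough, even if paths of any length are allowed.

\begin{proposition}[Failure without monotonicity]\label{prop:failure}
For every even $n\ge4$, there is a $(32/n)$-Lipschitz game with two actions per player and a profile from which every better-reply path visits only profiles with $\Reg>1$.
\end{proposition}

\subsection{Prior and related work}

The bound \eqref{eq:AS} develops Kalai's self-purification argument \cite{Kal04}. Azrieli and Shmaya \cite{AS13} also give lower bounds of order $\lambda\sqrt n$ for $m=2$, using the Gale--Berlekamp switching game, and of order $\lambda n$ for $m=2^{n/2}$. The proof of Theorem~\ref{thm:lower} interpolates between their two constructions.

Goldberg and Katzman prove exponential lower bounds on deterministic query complexity for general Lipschitz games \cite{GK21}. They also show that finding an approximate pure equilibrium of a Lipschitz polymatrix game is PPAD-complete for a constant $\varepsilon$ and $\lambda=\Theta(n^{-3/4})$ \cite{GK23}. For zero-sum polymatrix games, a mixed equilibrium can be found by linear programming \cite{CCDP16} or approached by learning dynamics in mixed strategies \cite{FOW24}. Sampling from it gives the accuracy \eqref{eq:AS}, and the deterministic rounding in \cite{GK23} gives $O(\lambda n^{2/3})$ for two actions. These procedures do not produce better-reply paths.

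Known fast convergence results for pure-strategy dynamics rest on other kinds of structure. One is a potential function, as for congestion games \cite{CS11}; see \cite{COP13} for games close to potential games. Another is a one-dimensional summary of the profile. Kearns and Mansour \cite{KM02} use such a summary to learn mixed equilibria. Babichenko obtains quasi-linear convergence of best replies in binary anonymous games \cite{Bab13} and in games with a scalar aggregate \cite{Bab18}, and these are the closest precedents for Theorem~\ref{thm:path}. Arieli and Young \cite{AY16} study pairwise comparison in populations playing weakly acyclic games. They show that convergence can take exponentially long unless revisions are correlated. To our knowledge, no polynomial bound on the number of better replies was previously known for either of our two families.

Our cancellation of first-order terms is a discrete version of the Lyapunov argument of Smith \cite{Smi84}. Hofbauer and Sandholm \cite{HS09} extended that argument to impartial pairwise comparison dynamics in stable games, and $\Psi$ is their Lyapunov function for power-law rates. Those results are qualitative and concern a continuum of agents with finitely many types. The usual approximation of a finite population by its mean dynamic \cite{BW03} holds on bounded time intervals. Here we estimate the finite game directly, and all players may be different.

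The reciprocal barrier and the averaging argument for selecting a good step come from Batson, Spielman and Srivastava \cite{BSS12}. Pesenti and Vladu \cite{PV23} use a related regularized maximum to remove the logarithm in Spencer's discrepancy theorem \cite{Spe85}. Our barrier removes a factor $\log n$ for a similar reason. We use a scale-invariant form of it, which gives geometric descent, and compose it with an $\ell_p$ norm over actions, which gives the sharp dependence on $m$.

\subsection{Organization of the paper}

Section~\ref{sec:move} verifies the examples and estimates the effect of a single move. Section~\ref{sec:path} constructs the barrier and proves Theorem~\ref{thm:path}. Section~\ref{sec:uncoupled} treats the uncoupled dynamics, and Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:conclusion} lists the questions that remain. Appendix~\ref{app:aux} contains two elementary inequalities, and Appendix~\ref{app:failure} proves Proposition~\ref{prop:failure}.

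\section{Monotone games and the effect of one move}\label{sec:move}

We first check that the two families in the introduction satisfy Definition~\ref{def:class}. We then introduce a smoothed regret and estimate how one move changes it, for the mover and for the other players. For weights $w_{ia}\ge0$, we write throughout
\begin{equation}
 W_i=\sum_aw_{ia},\qquad W=\sum_iW_i.
\end{equation}

\subsection{Examples}

\begin{lemma}\label{lem:examples}
Every $\lambda$-Lipschitz zero-sum polymatrix game belongs to $\cG(n,m,\lambda)$. Every game of the form \eqref{eq:agg}--\eqref{eq:F} belongs to $\cG(n,m,16L/n)$.
\end{lemma}

\begin{proof}
The quantity $D_x(jb,ia)$ is the mixed second difference of $u_j$ with respect to the moves $ia$ and $jb$. In a polymatrix game, the same difference of $u_k$ vanishes for $k\notin\{i,j\}$. If $\sum_ku_k$ is constant, it follows that $D_x(jb,ia)+D_x(ia,jb)=0$. The left-hand side of \eqref{eq:M} is then zero.

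For \eqref{eq:agg}, put $z=z(x)$ and $\xi_{ia}=\phi_i(a)-\phi_i(x_i)$, so that $\|\xi_{ia}\|\le2$. Then
\begin{equation}
\begin{aligned}
 D_x(jb,ia)={}&\Big\langle\phi_j(b),\,F\Big(z+\frac{\xi_{jb}+\xi_{ia}}n\Big)-F\Big(z+\frac{\xi_{jb}}n\Big)\Big\rangle\\
 &-\Big\langle\phi_j(x_j),\,F\Big(z+\frac{\xi_{ia}}n\Big)-F(z)\Big\rangle .
\end{aligned}
\end{equation}
All four arguments of $F$ lie in $K$. By \eqref{eq:F}, we have $|D_x(jb,ia)|\le4L/n$ and
\begin{equation}\label{eq:Dexp}
 \Big|D_x(jb,ia)-\frac1n\langle\xi_{jb},DF(z)\xi_{ia}\rangle\Big|\le\frac{8L}{n^2}+\frac{4L}{n^2}.
\end{equation}
Let $\Xi_i=\sum_aw_{ia}\xi_{ia}$ and $\Xi=\sum_i\Xi_i$. By convexity, $z+\tau\Xi\in K$ for small $\tau>0$, so monotonicity of $F$ gives $\langle\Xi,DF(z)\Xi\rangle\le0$. Using \eqref{eq:Dexp}, the left-hand side of \eqref{eq:M} is at most
\begin{equation}
 \frac1n\langle\Xi,DF(z)\Xi\rangle-\frac1n\sum_i\langle\Xi_i,DF(z)\Xi_i\rangle+\frac{12L}{n^2}W^2
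 \le\frac{16L}n\sum_iW_i^2.
\end{equation}
Here we used $\|\Xi_i\|\le2W_i$ and $W^2\le n\sum_iW_i^2$.
\end{proof}

\subsection{One-move estimates}

Fix $p\ge2$ and let $\kappa=m^{1/p}$. Define
\begin{equation}\label{eq:rv}
 r_i=\Big(\sum_a(g_{ia}^+)^p\Big)^{1/p},\qquad
 v_{ia}=r_i^{2-p}(g_{ia}^+)^{p-1},
\end{equation}
with $v_{ia}=0$ if $r_i=0$. Quantities without an argument are evaluated at the current profile $x$. Note that $v_{ia}>0$ exactly when $ia$ is a better reply.

\begin{lemma}\label{lem:move}
In a $\lambda$-Lipschitz game,
\begin{equation}\label{eq:rbounds}
 \Reg_i\le r_i\le\kappa\Reg_i,\qquad
 r_i\le\sum_av_{ia}\le\kappa r_i,\qquad
 \sum_av_{ia}g_{ia}=r_i^2.
\end{equation}
If $ia$ is a better reply, then
\begin{align}
 r_i(x^{ia})&\le r_i-g_{ia},\label{eq:own}\\
 r_j(x^{ia})^2&\le r_j^2+2\sum_bv_{jb}D_x(jb,ia)+(p-1)\kappa^2\lambda^2\qquad(j\ne i).\label{eq:others}
\end{align}
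\end{lemma}

\begin{proof}
The first and last statements in \eqref{eq:rbounds} follow from the definitions. The middle one is the estimate
\begin{equation}
 r_i^{p-1}\le\sum_a(g_{ia}^+)^{p-1}\le\kappa r_i^{p-1},
\end{equation}
which follows from $\|\cdot\|_p\le\|\cdot\|_{p-1}$ and H\"older's inequality.

After the move, the gains of player $i$ are $g_{ib}-g_{ia}$. Since $g_{ib}\le r_i$ and $0<g_{ia}\le r_i$,
\begin{equation}
 (g_{ib}-g_{ia})^+\le(1-g_{ia}/r_i)\,g_{ib}^+.
\end{equation}
Taking $\ell_p$ norms proves \eqref{eq:own}.

For $j\ne i$, put $\delta_b=D_x(jb,ia)$. Then $(g_{jb}+\delta_b)^+\le|g_{jb}^++\delta_b|$ and $\|\delta\|_p\le\kappa\lambda$. Applying \eqref{eq:norm} with $y=(g_{jb}^+)_b$ gives \eqref{eq:others}.
\end{proof}

\section{Short better-reply paths}\label{sec:path}

In this section we fix $G\in\cG(n,m,\lambda)$ and set
\begin{equation}
 p=\max\{2,\log m\},\qquad \varepsilon_*=550\,\lambda\sqrt{np}.
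\end{equation}
Then $\kappa\le e$. Since $p\le3\log m$, we also have $\varepsilon_*\le1000\lambda\sqrt{n\log m}$. We define the barrier, prove that a suitable random better reply lowers it, and then iterate.

\subsection{The barrier function}

Put $q_j=r_j^2$. If some $q_j$ is positive, define
\begin{equation}\label{eq:Phi}
 \Phi(x)=\min_{\sigma>\max_jq_j}\ \frac1n\sum_j\frac{\sigma^2}{\sigma-q_j}.
\end{equation}
Otherwise set $\Phi(x)=0$. The function of $\sigma$ in \eqref{eq:Phi} is strictly convex and tends to infinity at both ends of its domain. From now on $\sigma$ denotes its unique minimizer, and
\begin{equation}\label{eq:ty}
 y_j=\frac{q_j}{\sigma-q_j},\qquad t_j=1+y_j=\frac{\sigma}{\sigma-q_j},\qquad T=\sum_jt_j^3.
\end{equation}
Thus $\Phi=(\sigma/n)\sum_jt_j$. The optimization over $\sigma$ keeps every player at a controlled distance from the barrier.

\begin{lemma}\label{lem:barrier}
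If $\Reg(x)>0$, then
\begin{gather}
 \Reg(x)^2<\sigma\le\Phi(x)\le2\sigma\le4e^2\Reg(x)^2,\label{eq:Phibounds}\\
 1\le t_j\le2\sqrt n,\qquad \sum_jt_j^2\le4n,\qquad 5n\le T\le8\sum_jy_j^3.\label{eq:tbounds}
\end{gather}
\end{lemma}

\begin{proof}
The derivative of $\sigma^2/(\sigma-q)$ with respect to $\sigma$ is $1-q^2/(\sigma-q)^2$. The minimizer therefore satisfies
\begin{equation}\label{eq:normalization}
 \sum_jy_j^2=n.
\end{equation}
This gives $y_j\le\sqrt n$, $\sum_jy_j\le n$ and $\sum_jy_j^3\ge n$. The first two bounds in \eqref{eq:tbounds} and the inequalities $\sigma\le\Phi\le2\sigma$ follow. The bounds on $T$ follow from
\begin{equation}
 1+3y^2+y^3\le(1+y)^3\le4(1+y^3)\qquad(y\ge0).
\end{equation}
By \eqref{eq:normalization}, some $y_j$ is at least $1$, so $\max_jq_j<\sigma\le2\max_jq_j$. Together with \eqref{eq:rbounds} and $\kappa\le e$, this completes the proof of \eqref{eq:Phibounds}.
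\end{proof}

\subsection{Descent along a better reply}

We select moves with the weights
\begin{equation}\label{eq:weights}
 w_{ia}=t_i^2v_{ia},
\end{equation}
which are proportional to the partial derivatives of $\Phi$ with respect to the gains. They are supported on better replies.

\begin{proposition}[Geometric descent]\label{prop:descent}
If $\Reg(x)>\varepsilon_*$, then
\begin{equation}\label{eq:descent}
 \sum_{i,a}\frac{w_{ia}}W\,\Phi(x^{ia})\le\Big(1-\frac1{70n}\Big)\Phi(x).
\end{equation}
In particular, some better reply lowers $\Phi$ by this factor.
\end{proposition}

\begin{proof}
Put $s=\sqrt\sigma$ and $\ell=\kappa\lambda/s$. By \eqref{eq:Phibounds}, $s>\varepsilon_*$, and hence
\begin{equation}\label{eq:ell}
 \ell\le\frac1{200\sqrt{np}}.
\end{equation}
We keep $\sigma$ fixed during the move. For a better reply $ia$, write
\begin{equation}
 q_j^{ia}=r_j(x^{ia})^2,\qquad t_j^{ia}=\frac{\sigma}{\sigma-q_j^{ia}}.
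\end{equation}
The first two steps show, in particular, that these denominators are positive.

\emph{Step 1: The mover.}
By \eqref{eq:own} and $g_{ia}\le r_i$, we have $q_i-q_i^{ia}\ge r_ig_{ia}$. Since $0<\sigma-q_i^{ia}\le\sigma$,
\begin{equation}
 t_i-t_i^{ia}=\frac{\sigma(q_i-q_i^{ia})}{(\sigma-q_i)(\sigma-q_i^{ia})}\ge\frac{t_ir_ig_{ia}}\sigma.
\end{equation}
Multiply by $w_{ia}$ and sum over $a$. Using \eqref{eq:rbounds} and $r_i^2=\sigma y_i/t_i$, we obtain
\begin{equation}
 \sum_aw_{ia}(t_i-t_i^{ia})\ge\frac{t_i^3r_i^3}\sigma=s\,(t_iy_i)^{3/2}\ge s\,y_i^3.
\end{equation}
Therefore, by \eqref{eq:tbounds},
\begin{equation}\label{eq:step1}
 \sum_{i,a}w_{ia}(t_i^{ia}-t_i)\le-\frac{sT}8.
\end{equation}

\emph{Step 2: The other players.}
Fix a better reply $ia$ and $j\ne i$. Set
\begin{equation}
 \Delta_j=2\sum_bv_{jb}D_x(jb,ia)+(p-1)\kappa^2\lambda^2,\qquad \theta_j=\frac{t_j\Delta_j}\sigma.
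\end{equation}
By \eqref{eq:L}, \eqref{eq:rbounds} and $r_j<s$, we have $|\Delta_j|\le\sigma(2\ell+p\ell^2)$. Then \eqref{eq:tbounds} and \eqref{eq:ell} give $|\theta_j|\le1/2$. By \eqref{eq:others},
\begin{equation}
 \sigma-q_j^{ia}\ge\sigma-q_j-\Delta_j=(\sigma-q_j)(1-\theta_j)>0.
\end{equation}
It follows that $t_j^{ia}\le t_j/(1-\theta_j)\le t_j(1+\theta_j+2\theta_j^2)$. The two correction terms satisfy
\begin{align}
 t_j\theta_j&=\frac2\sigma\sum_bw_{jb}D_x(jb,ia)+(p-1)\ell^2t_j^2,\\
 2t_j\theta_j^2&\le(16\ell^2+4p^2\ell^4)\,t_j^3\le(16+p)\ell^2t_j^3,
\end{align}
where the last inequality uses $4p\ell^2\le1$. Since $t_j\ge1$ and $2p+15\le10p$,
\begin{equation}\label{eq:step2}
 t_j^{ia}-t_j\le\frac2\sigma\sum_bw_{jb}D_x(jb,ia)+10p\ell^2t_j^3.
\end{equation}

\emph{Step 3: Averaging.}
Multiply \eqref{eq:step2} by $w_{ia}$ and sum over all better replies $ia$ and all $j\ne i$. The first-order terms add up to $2/\sigma$ times the quadratic form in \eqref{eq:M}. Adding \eqref{eq:step1} gives
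\begin{equation}\label{eq:S}
 S:=\sum_{i,a}w_{ia}\sum_j(t_j^{ia}-t_j)
 \le-\frac{sT}8+\frac{2\lambda}\sigma\sum_iW_i^2+10p\ell^2\,WT.
\end{equation}
By \eqref{eq:rbounds}, $W_i\le\kappa s\,t_i^2$. Thus \eqref{eq:tbounds} yields
\begin{equation}\label{eq:Wbounds}
 W\le4\kappa sn,\qquad \sum_iW_i^2\le\kappa^2\sigma\sum_it_i^4\le2\kappa^2\sigma\sqrt n\,T.
\end{equation}
Substitute these bounds into \eqref{eq:S}. By \eqref{eq:ell} and $\kappa\le e$,
\begin{equation}
 S\le sT\Big(-\frac18+4\kappa\ell\sqrt n+40\kappa\,np\,\ell^2\Big)\le-\frac{sT}{16}\le-\frac{5sn}{16}.
\end{equation}
Together with \eqref{eq:Wbounds}, this gives $S/W\le-5/(64e)\le-1/35$.

The number $\sigma$ is admissible in \eqref{eq:Phi} at each new profile, so $\Phi(x^{ia})\le(\sigma/n)\sum_jt_j^{ia}$. Consequently,
\begin{equation}
 \sum_{i,a}\frac{w_{ia}}W\,\Phi(x^{ia})\le\Phi(x)+\frac\sigma n\cdot\frac SW\le\Phi(x)-\frac\sigma{35n}.
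\end{equation}
Since $\sigma\ge\Phi(x)/2$, this proves \eqref{eq:descent}.
\end{proof}

\subsection{Construction of the path}

One preliminary round of best replies removes the dependence on the size of the payoffs.

\begin{proof}[Proof of Theorem~\ref{thm:path}]
For $i=1,\dots,n$ in turn, let player $i$ switch to a best reply if their regret is positive. Immediately after this turn, all gains of player $i$ are nonpositive, and each later move raises them by at most $\lambda$. After at most $n$ moves we therefore reach a profile $x^{(0)}$ with $\Reg(x^{(0)})\le\lambda n$. If $\lambda n\le\varepsilon_*$, then $\lambda n=\varepsilon$ and we stop.

Otherwise $\varepsilon_*\le\varepsilon$. As long as the regret exceeds $\varepsilon_*$, make a better reply that minimizes $\Phi$ at the new profile. Suppose that the regret still exceeds $\varepsilon_*$ after $k$ such moves. By \eqref{eq:Phibounds} and Proposition~\ref{prop:descent},
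\begin{equation}
 2\cdot550^2\lambda^2n\le\varepsilon_*^2<\Phi(x^{(k)})\le e^{-k/(70n)}\cdot4e^2\lambda^2n^2.
\end{equation}
This forces $k<70n(\log n-9)$. The total number of moves, including the preliminary round, is therefore at most $70\,n\log n$.

Each step compares at most $nm$ profiles, and $\Phi$ is determined at each of them by at most $nm$ payoffs. This gives the query bound.
\end{proof}

\begin{remark}\label{rem:random}
The second phase can instead choose the move $ia$ with probability $w_{ia}/W$. A player's weights depend only on their own gains and on the single shared number $\sigma$. Let $\tau$ be the first step at which $\Reg\le\varepsilon_*$. By \eqref{eq:descent},
\begin{equation}
 \E\big[\Phi(x^{(k)})\mathbf 1_{\{\tau>k\}}\big]\le e^{-k/(70n)}\Phi(x^{(0)}).
\end{equation}
Markov's inequality and \eqref{eq:Phibounds} then give $\mathbb P(\tau>k)\le n\,e^{-k/(70n)}$.
\end{remark}

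\section{Uncoupled pairwise comparison dynamics}\label{sec:uncoupled}

We now allow any $p\ge2$ and replace the barrier by $\Psi=\frac1n\sum_ir_i^p$. The weights proportional to its partial derivatives are those of \eqref{eq:chain}, and they involve no shared quantity. The proof has the same three parts as that of Proposition~\ref{prop:descent}.

\begin{proof}[Proof of Theorem~\ref{thm:uncoupled}]
Put $\rho=\Psi(x)^{1/p}$ and $\rho_*=4p\kappa^2\lambda\sqrt n$. It suffices to prove
\begin{equation}\label{eq:drift}
 n\,\E\big[\Psi(X_{k+1})-\Psi(X_k)\mid X_k=x\big]\le-\frac{\rho^p-\rho_*^p}{4\kappa},
\end{equation}
since iterating this inequality gives \eqref{eq:uncoupled}. It is trivial when $\rho=0$, so assume that $\rho>0$. Let $w_{ia}=(g_{ia}^+)^{p-1}$. By \eqref{eq:rbounds},
\begin{equation}\label{eq:Wi}
 W_i\le\kappa r_i^{p-1},\qquad \sum_aw_{ia}g_{ia}=r_i^p.
\end{equation}

For the mover, \eqref{eq:own} gives $r_i(x^{ia})^p\le r_i^{p-1}(r_i-g_{ia})$. Hence
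\begin{equation}\label{eq:u1}
 \sum_aw_{ia}\big(r_i(x^{ia})^p-r_i^p\big)\le-r_i^{2p-1}.
\end{equation}
For $j\ne i$, apply \eqref{eq:scalar} to each gain of player $j$. By the inequalities of H\"older and Minkowski,
\begin{equation}
 \sum_b(g_{jb}^++\lambda)^{p-2}\le\kappa^2(r_j+\kappa\lambda)^{p-2},\qquad
 \sum_j(r_j+\kappa\lambda)^{p-2}\le n(\rho+\kappa\lambda)^{p-2}.
\end{equation}
Therefore
\begin{equation}\label{eq:u2}
 \sum_{j\ne i}\big(r_j(x^{ia})^p-r_j^p\big)
 \le p\sum_{j\ne i}\sum_bw_{jb}D_x(jb,ia)+\frac{p^2\lambda^2\kappa^2n}2(\rho+\kappa\lambda)^{p-2}.
\end{equation}
Average over the move with probabilities $w_{ia}/W$ and use \eqref{eq:M}. The left-hand side of \eqref{eq:drift} is at most
\begin{equation}\label{eq:u3}
 \frac1W\sum_i\big(p\lambda W_i^2-r_i^{2p-1}\big)+\frac{\rho_*^2}{32\kappa^2}(\rho+\kappa\lambda)^{p-2}.
\end{equation}

Let $r_0=2p\lambda\kappa^2$, so that $r_0\le\rho_*/2$. If $r_i\ge r_0$, then \eqref{eq:Wi} gives $p\lambda W_i^2\le r_i^{2p-1}/2$. If $r_i<r_0$, it gives $p\lambda W_i^2\le r_0^pW_i/(2\kappa)$. Moreover, by \eqref{eq:Wi} and Chebyshev's sum inequality,
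\begin{equation}
 \frac1W\sum_ir_i^{2p-1}\ge\frac{\sum_ir_i^{2p-1}}{\kappa\sum_ir_i^{p-1}}\ge\frac{\rho^p}\kappa.
\end{equation}
The first term of \eqref{eq:u3} is thus at most $-\rho^p/(2\kappa)+\rho_*^p/(8\kappa)$.

Since $\kappa\lambda\le\rho_*/p$, we have $(\rho+\kappa\lambda)^{p-2}\le e\max\{\rho,\rho_*\}^{p-2}$. The second term of \eqref{eq:u3} is thus at most $(\rho^p+\rho_*^p)/(8\kappa)$. Adding the two bounds proves \eqref{eq:drift}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
We have $\Reg^p\le n\Psi\le nm\Reg^p$ and $(nm)^{1/p}\le e$. In particular, $\kappa\le e$ and $n^{1/p}\kappa^2\le e^2$. Taking $p$-th roots in \eqref{eq:uncoupled} gives
\begin{equation}
 \big(\E\Reg(X_k)^p\big)^{1/p}\le e\cdot e^{-k/(4enp)}\Reg(X_0)+4e^2p\lambda\sqrt n.
\end{equation}
For the stated $k$, the right-hand side is at most $(e+4e^2p)\lambda\sqrt n\le31\,p\lambda\sqrt n$. Since $31e<85$, Markov's inequality bounds the probability of $\Reg(X_k)>85\,p\lambda\sqrt n$ by $e^{-p}\le1/(nm)$.
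\end{proof}

\section{Optimality of the accuracy}\label{sec:lower}

In a zero-sum game, the total regret equals the sum of the best-reply payoffs. We make this sum large at every profile. Each player of one team takes part in about $\log_2m$ switching games at once, against disjoint blocks of the other team. The following standard lemma supplies the switching game; compare \cite[Section~4]{AS13}.

\begin{lemma}\label{lem:matrix}
If $1\le b\le N/32$, there is a matrix $H\in\{\pm1\}^{N\times b}$ such that
\begin{equation}
 \|Hz\|_1\ge\frac{N\sqrt b}{32}\qquad\text{for every }z\in\{\pm1\}^b.
\end{equation}
\end{lemma}

\begin{proof}
Choose the entries independently and uniformly, and fix $z$. The coordinates of $Hz$ are independent, with second moment $b$ and fourth moment at most $3b^2$. By the Paley--Zygmund inequality, each has absolute value at least $\sqrt b/2$ with probability at least $3/16$. By Hoeffding's inequality, the probability that fewer than $N/16$ coordinates are this large is at most $e^{-N/32}$. Since $2^be^{-N/32}<1$, some matrix has at least $N/16$ such coordinates for every $z$.
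\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Set
\begin{equation}
 N=\lfloor n/2\rfloor,\qquad k=\min\big\{\lfloor\log_2m\rfloor,\lfloor N/32\rfloor\big\},\qquad b=\Big\lfloor\frac N{32k}\Big\rfloor.
\end{equation}
Then $k,b\ge1$ and $b\ge N/(64k)$. Let $H$ be given by Lemma~\ref{lem:matrix}.

The first team has $N$ players, and player $i$ chooses $\alpha_i\in\{\pm1\}^k$. The second team has $kb\le N$ players, indexed by pairs $(h,l)$ with $1\le h\le k$ and $1\le l\le b$. Player $(h,l)$ chooses $\beta_h(l)\in\{\pm1\}$. The remaining players have one action and payoff zero. For every $i$ and $(h,l)$, player $(h,l)$ pays player $i$ the amount
\begin{equation}
 \frac\lambda4\,\alpha_i(h)\,H_{il}\,\beta_h(l).
\end{equation}
This is a zero-sum polymatrix game with at most $m$ actions per player, and it satisfies \eqref{eq:L}. By Lemma~\ref{lem:examples}, it belongs to $\cG(n,m,\lambda)$.

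Fix a profile $x$. The best-reply payoff of player $i$ in the first team is $(\lambda/4)\sum_h|(H\beta_h)_i|$. The payoff of a member of the second team is odd in their own action, so their best-reply payoff is nonnegative. The current payoffs sum to zero. Summing the regrets of all players therefore gives
\begin{equation}
 \sum_j\Reg_j(x)\ge\frac\lambda4\sum_{h=1}^k\|H\beta_h\|_1
 \ge\frac{\lambda Nk\sqrt b}{128}\ge\frac{\lambda N^{3/2}\sqrt k}{1024}.
\end{equation}
The theorem follows from $N\ge n/3$ and $k\ge\min\{\tfrac12\log m,\ n/192\}$.
\end{proof}

\section{Conclusions and further questions}\label{sec:conclusion}

In monotone Lipschitz games, $O(n\log n)$ better replies reach a pure profile whose regret has the smallest order that can be guaranteed, namely $\lambda\min\{n,\sqrt{n\log m}\}$. In general Lipschitz games, better replies may never come close to equilibrium. We have not tried to optimize the constants.

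The rule attaining the optimal accuracy uses one shared number, as explained in Remark~\ref{rem:random}. The fully uncoupled rule guarantees only $O(\lambda\sqrt n\log(nm))$ for all players simultaneously. We do not know whether an uncoupled memoryless rule can attain the order in Theorem~\ref{thm:path}. We also do not know whether the factor $\log n$ in the length of the path is necessary.

Our moves are best replies when $m=2$, but need not be for larger $m$. It would be interesting to know whether best replies suffice in general, and how the rule that always moves a player of largest regret behaves. Our argument needs the selection weights to be the gradient of a smooth function of the gains, so it does not cover that rule.

\appendix

\section{Auxiliary inequalities}\label{app:aux}

The first inequality below is the classical uniform smoothness of $\ell_p$; see \cite{BCL94}. We include the short proof.

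\begin{lemma}
Let $p\ge2$. For $y\in[0,\infty)^d$ and $\delta\in\R^d$,
\begin{equation}\label{eq:norm}
 \|y+\delta\|_p^2\le\|y\|_p^2+2\|y\|_p^{2-p}\sum_by_b^{p-1}\delta_b+(p-1)\|\delta\|_p^2,
\end{equation}
where the middle term is zero if $y=0$. For $t,\delta\in\R$ with $|\delta|\le\lambda$,
\begin{equation}\label{eq:scalar}
 \big((t+\delta)^+\big)^p\le(t^+)^p+p(t^+)^{p-1}\delta+\frac{p^2\lambda^2}2(t^++\lambda)^{p-2}.
\end{equation}
\end{lemma}

\begin{proof}
The function $\frac12\|\cdot\|_p^2$ is $C^1$, and it is $C^2$ away from the origin. At $z\ne0$, its second derivative in the direction $\delta$ equals
\begin{equation}
 (p-1)\|z\|_p^{2-p}\sum_b|z_b|^{p-2}\delta_b^2-(p-2)\|z\|_p^{2-2p}\Big(\sum_b|z_b|^{p-2}z_b\delta_b\Big)^2.
\end{equation}
By H\"older's inequality, this is at most $(p-1)\|\delta\|_p^2$. If $\delta\ne0$, the segment from $y$ to $y+\delta$ meets the origin at most once, so integrating twice along it gives \eqref{eq:norm}.

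The function $\tau\mapsto(\tau^+)^p$ has a locally Lipschitz derivative. On $[t-\lambda,t+\lambda]$, its second derivative is at most $p^2(t^++\lambda)^{p-2}$ almost everywhere. Taylor's formula gives \eqref{eq:scalar}.
\end{proof}

\section{Failure of better replies without monotonicity}\label{app:failure}

We add an incentive to conform to a two-team version of matching pennies. A team with a clear majority can lose it only while the other team has a clear majority. The region near the equilibrium is therefore never reached.

\begin{proof}[Proof of Proposition~\ref{prop:failure}]
Divide the $n=2k$ players into two teams of size $k\ge2$, with actions $\pm1$ and team averages $\zeta=(\zeta_1,\zeta_2)$. Let $\chi(t)=\operatorname{sgn}(t)\,(|t|-\tfrac12)^+$ and
\begin{equation}
 f_1(\zeta)=\zeta_1-4\chi(\zeta_2),\qquad f_2(\zeta)=\zeta_2+4\chi(\zeta_1).
\end{equation}
A member $i$ of team $h$ receives $x_if_h(\zeta)$. The gain from switching is
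\begin{equation}\label{eq:cgain}
 -2x_if_h(\zeta)+2/k.
\end{equation}
A move by another player changes $f_h$ by at most $8/k$, so the game is $(32/n)$-Lipschitz. Let $\Omega$ be the set of profiles with $\max\{|\zeta_1|,|\zeta_2|\}>1/2$. It contains the profile in which everyone plays $+1$.

We first show that better replies do not leave $\Omega$. Suppose that a member $i$ of team $h$ makes a better reply at a profile in $\Omega$. If the average of the other team exceeds $1/2$ in absolute value, it still does after the move. Otherwise $|\zeta_h|>1/2$ and $f_h=\zeta_h$. Positivity of \eqref{eq:cgain} gives $x_i\zeta_h<1/k\le1/2$, and hence $x_i\zeta_h<0$. The move then increases $|\zeta_h|$.

It remains to show that $\Reg>1$ on $\Omega$. Suppose that a profile in $\Omega$ has $\Reg\le1$. By \eqref{eq:cgain},
\begin{equation}\label{eq:forced}
 |f_h(\zeta)|>\tfrac12\quad\Longrightarrow\quad\zeta_h=\operatorname{sgn}f_h(\zeta)\qquad(h=1,2).
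\end{equation}
The map $f=(f_1,f_2)$ commutes with the rotation $(\zeta_1,\zeta_2)\mapsto(-\zeta_2,\zeta_1)$, so we may assume that $\zeta_2>1/2$.

If $\zeta_1\ge-1/2$, then $f_2\ge\zeta_2>1/2$, and \eqref{eq:forced} gives $\zeta_2=1$. Then $f_1=\zeta_1-2\le-1$, which forces $\zeta_1=-1$, a contradiction. If $\zeta_1<-1/2$, then $f_1<-1/2$, and \eqref{eq:forced} gives $\zeta_1=-1$. Then $f_2=\zeta_2-2\le-1$, which forces $\zeta_2=-1$, again a contradiction.
\end{proof}

\end{document}
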